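\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TT}{\mathbb T}
\newcommand{\SSph}{\mathbb S}
\newcommand{\RR}{\mathbb R}
\newcommand{\RicSum}[1]{\mathcal S_{#1}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\title[Explicit metrics with $k$-positive Ricci curvature]
{Explicit metrics with $k$-positive Ricci curvature on
$\mathbb T^k\times\mathbb S^m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C21; Secondary 53C12, 53C20}
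\keywords{$k$-positive Ricci curvature, torus--sphere product,
totally geodesic foliation}

\begin{document}

\begin{abstract}
H.~Chen and Y.~Zhang proved that, for $k,m\geq2$, the product metric on
$\TT^k\times\SSph^m$ can be deformed to have $k$-positive Ricci
curvature. We give a short proof of their theorem, including its
asymptotic formula. The metrics are written in closed form, and their
sphere fibers are round and totally geodesic. The proof consists of a
divergence identity, an elementary matrix inequality, and the
Laplacians of two polynomials.
\end{abstract}

\maketitle

\section{Introduction}

For a symmetric bilinear form $T$ on a Euclidean space, let
$\RicSum{k}(T)$ denote the sum of its $k$ smallest eigenvalues. By a
theorem of Ky Fan~\cite{Fan},
\begin{equation}\label{eq:fan}
 \RicSum{k}(T)=\min_{\dim P=k}\tr(T|_P).
\end{equation}
At a point $p$ of a Riemannian manifold $(M,g)$, put
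$\RicSum{k}(g,p)=\RicSum{k}(\Ric_g(p))$. In the terminology of
Wolfson~\cite{Wo}, \emph{$k$-positive Ricci curvature} means that this
function is positive throughout $M$.

Let $g_0^{(k)}$ be the product of the flat metric on
$\TT^k=(\RR/2\pi\mathbb Z)^k$ and the unit round metric on $\SSph^m$.
It is a borderline case, since $\RicSum{k}(g_0^{(k)})\equiv0$. Our
purpose is to give a simpler proof of the following result of H.~Chen
and Y.~Zhang.

\begin{theorem}[{\cite[Theorem~1.1]{CZ}}]\label{thm:main}
For any $k,m\geq2$ there is a smooth family of metrics $g_s^{(k)}$,
$0\leq s<s_0$, on $\TT^k\times\SSph^m$ that starts at $g_0^{(k)}$,
converges to it in $C^\infty$ as $s\to0$, and satisfies
\begin{equation}\label{eq:main}
 \RicSum{k}(g_s^{(k)},p)=\frac{s^6}{4(m+1)}+O(s^8)
\end{equation}
uniformly in $p$. Hence $g_s^{(k)}$ has $k$-positive Ricci curvature
for small $s>0$. Each $g_s^{(k)}$ is the product of $g_s^{(2)}$ with a
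flat $\TT^{k-2}$.
\end{theorem}

Our family can be written down at once. Let $q=(x,y,z,\ldots)$ be the
position vector of $\SSph^m\subset\RR^{m+1}$, and set
\begin{equation}\label{eq:data}
 \begin{gathered}
 X_1=z\partial_x-x\partial_z,\qquad
 X_2=z\partial_y-y\partial_z,\qquad
 K=\begin{pmatrix}x&-y\\-y&-x\end{pmatrix},\\
 u=x^2+y^2,\qquad w=x^3-3xy^2.
 \end{gathered}
\end{equation}
With $d\theta=(d\theta^1,d\theta^2)^T$ and Euclidean norms, the metric
is
\begin{align}
 g_s^{(2)}
 &=\frac{1+s^6\phi_s}{1-s^2u}\,\bigl|(I-sK)\,d\theta\bigr|^2
  +\Bigl|dq-\frac{s^2}{4}\bigl(X_1\,d\theta^1+X_2\,d\theta^2\bigr)\Bigr|^2,
 \label{eq:metric}\\
 \phi_s&=-\frac{u-z^2}{8(m+1)}-\frac{sw}{12(m+2)}.
 \label{eq:phi}
\end{align}

As observed in~\cite{CZ}, the case $k=2$ refutes
\cite[Conjecture~1]{Wo}, and therefore also the statement announced in
the preprint~\cite{Wo2}.

\begin{corollary}[\cite{CZ}]
In every dimension $n\geq4$, some closed manifold with two-positive
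Ricci curvature has a fundamental group that is not virtually free.
\end{corollary}

\begin{proof}
Take $\TT^2\times\SSph^{n-2}$. The group $\mathbb Z^2$ has no free
subgroup of finite index.
\end{proof}

Chen and Zhang also prove a complementary obstruction. It is
independent of Theorem~\ref{thm:main}, and we include a condensed form
of their argument for completeness.

\begin{theorem}[{\cite[Theorem~1.3]{CZ}}]\label{thm:obstruction}
Suppose that a closed connected manifold $(M,g_0)$ carries three
orthonormal parallel one-forms, and let $0<\alpha<1$. Then no smooth
metric sufficiently $C^{2,\alpha}$-close to $g_0$ has two-positive
Ricci curvature.
\end{theorem}

Here is the idea of the proof of Theorem~\ref{thm:main}. In~\cite{CZ},
the manifold is treated as a torus bundle over the sphere. The
off-diagonal Ricci block then affects $\RicSum{2}$ at order $s^4$, and
the positive term of order $s^6$ appears only after cancellations.
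Finding it takes a spectral perturbation formula, three orders of a
Sylvester equation, and a table of contractions. We fiber in the other
direction, and keep the spheres totally geodesic. The Ricci trace on
their normal planes is then a divergence plus a single term, which is
nonnegative in our example. Because the rows of $K$ satisfy the
Cauchy--Riemann type equations $X_1K_{a1}+X_2K_{a2}=0$, the
off-diagonal block is $O(s^4)$. Its effect on $\RicSum{2}$ is therefore
$O(s^8)$, and it never has to be computed. Nor does the block tangent
to the spheres.

Several ingredients come from earlier work. The matrix $K$, its pairing
with two rotations at strength of order $s^2$, and the idea of
correcting the area of the torus are from~\cite{CZ}; see also
Remark~\ref{rem:compare}. Z.~Chen and H.~Zhang~\cite{CZbi} obtained
positive biorthogonal curvature on $\SSph^2\times\TT^2$ by twisting
totally geodesic spheres with two noncommuting rotations, as in the
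second term of~\eqref{eq:metric}. They also use an eigenvalue gap
estimate and a polynomial correction. The trace
formula~\eqref{eq:trace} is a codimension-two relative of Walczak's
formula~\cite{Wa}, and Lemma~\ref{lem:gap} is a standard quadratic
residual bound; compare~\cite{Ma}. What is added here is the
observation that, in this splitting, the equations for $K$ reduce
Theorem~\ref{thm:main} to the computation of one trace.

The curvature identities are proved in Section~\ref{sec:ricci} and the
matrix inequality in Section~\ref{sec:gap}. We insert the
data~\eqref{eq:data} in Section~\ref{sec:sphere} and complete the proof
of Theorem~\ref{thm:main} in Section~\ref{sec:proof}.
Theorem~\ref{thm:obstruction} is treated in
Section~\ref{sec:obstruction}.

\medskip
\noindent
\textbf{AI usage:} This note was written by an AI system. No computer
algebra was used.

\section{Ricci formulas for totally geodesic fibers}\label{sec:ricci}

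Indices $a,b,c$ take the values $1,2$ and are summed when repeated. We
put $\Rm(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and
$\Ric(Y,W)=\tr\bigl(X\mapsto\Rm(X,Y)W\bigr)$. For a vector field $W$,
let $\nabla W$ be the endomorphism $X\mapsto\nabla_XW$. The Ricci
identity $\Ric(W,W)=W^j(\nabla_i\nabla_j-\nabla_j\nabla_i)W^i$ and the
product rule give the classical formula of Yano~\cite{Ya},
\begin{equation}\label{eq:yano}
 \Ric(W,W)=\dv\bigl(\nabla_WW-(\dv W)W\bigr)
 +(\dv W)^2-\tr\bigl((\nabla W)^2\bigr).
\end{equation}

\begin{lemma}\label{lem:foliation}
Let $E_1,E_2$ be an orthonormal frame normal to a totally geodesic
foliation of codimension two. Write $\top$ for the component tangent to
the leaves, and set
\[
 \omega=\langle\nabla E_1,E_2\rangle,\qquad
 h_a=\dv E_a,\qquad
 Z=[E_1,E_2]^\top,\qquad
 N=(\nabla_{E_a}E_a)^\top.
\]
Then $\omega(E_1)=-h_2$, $\omega(E_2)=h_1$, and
\begin{equation}\label{eq:trace}
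 \Ric(E_a,E_a)=2\omega(Z)+\dv(N-2h_aE_a).
\end{equation}
If $V$ is tangent to the leaves, then
\begin{equation}\label{eq:mixed}
 \Ric(V,E_1)=d\omega(E_2,V),\qquad \Ric(V,E_2)=-d\omega(E_1,V).
\end{equation}
\end{lemma}

\begin{proof}
With $B_aX=(\nabla_XE_a)^\top$, we have
\begin{equation}\label{eq:nablaE}
 \nabla_XE_1=\omega(X)E_2+B_1X,\qquad
 \nabla_XE_2=-\omega(X)E_1+B_2X.
\end{equation}
Since the leaves are totally geodesic, $B_a$ vanishes on their tangent
spaces. Thus $B_1$ and $B_2$ have zero square and zero trace. Taking
traces in~\eqref{eq:nablaE} gives $h_1=\omega(E_2)$ and
$h_2=-\omega(E_1)$. It follows that $\nabla_{E_a}E_a=N-h_aE_a$ and
\[
 \tr\bigl((\nabla E_1)^2\bigr)=h_1^2+2\omega(B_1E_2),\qquad
 \tr\bigl((\nabla E_2)^2\bigr)=h_2^2-2\omega(B_2E_1).
\]
As $Z=B_2E_1-B_1E_2$, adding~\eqref{eq:yano} for $W=E_1$ and $W=E_2$
proves~\eqref{eq:trace}.

If $e$ and $V$ are tangent to a leaf, then so is $\Rm(e,V)e$. The leaf
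directions therefore contribute nothing to $\Ric(V,E_a)$, and
\[
 \Ric(V,E_1)=\langle\Rm(E_2,V)E_1,E_2\rangle,\qquad
 \Ric(V,E_2)=-\langle\Rm(E_1,V)E_1,E_2\rangle.
\]
By~\eqref{eq:nablaE}, for every $X$,
\[
 \langle\Rm(X,V)E_1,E_2\rangle
 =d\omega(X,V)-\langle B_1V,B_2X\rangle+\langle B_1X,B_2V\rangle.
\]
Since $B_aV=0$, this proves~\eqref{eq:mixed}.
\end{proof}

We apply the lemma on $\TT^2\times\SSph^m$. Functions and vector fields
on $\SSph^m$ are extended to be independent of $\theta$, and
$\Delta=\tr\nabla^2$ is the round Laplacian. Let $X_1,X_2$ be Killing
fields of $\SSph^m$, let $t\in\RR$, and let $A$ be a smooth map from
$\SSph^m$ to the positive definite symmetric $2\times2$ matrices. Put
\[
 Y_b=\partial_{\theta^b}+tX_b,\qquad E_a=A_{ab}Y_b,\qquad
 \nu=(\det A)^{-1}.
\]
The metric
\begin{equation}\label{eq:ansatz}
 g=|A^{-1}d\theta|^2+|dq-tX_b\,d\theta^b|^2
\end{equation}
is round on each sphere $\{\theta\}\times\SSph^m$, and $E_1,E_2$ form
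an orthonormal frame normal to these spheres. Define a one-form on
$\SSph^m$ by
\[
 \beta=\tfrac12\bigl((dA\,A^{-1})_{12}-(dA\,A^{-1})_{21}\bigr).
\]

\begin{lemma}\label{lem:ansatz}
The spheres are totally geodesic for~\eqref{eq:ansatz}. For $V$ tangent
to them,
\begin{equation}\label{eq:pieces}
 h_a=\frac t\nu X_b(\nu A_{ab}),\qquad
 Z=\frac{t^2}{\nu}[X_1,X_2],\qquad
 \omega(V)=\beta(V)-\frac12\langle Z,V\rangle.
\end{equation}
Moreover,
\begin{equation}\label{eq:exact}
 \Ric(E_a,E_a)=2\beta(Z)-|Z|^2-\frac{2t}{\nu}X_b(\nu A_{ab}h_a)
 -\frac{\Delta\nu}{\nu}.
\end{equation}
\end{lemma}

\begin{proof}
For vector fields $V,W$ on $\SSph^m$, the Koszul formula gives
\[
 2\langle\nabla_VW,Y_b\rangle=-t(\mathcal L_{X_b}g_{\SSph^m})(V,W)=0,
\]
so the spheres are totally geodesic. Modulo $Y_1$ and $Y_2$, the
bracket $[E_1,E_2]$ equals $(\det A)[Y_1,Y_2]$, which gives $Z$. Next,
$[V,E_a]=(VA_{ab})Y_b+tA_{ab}[V,X_b]$, and hence
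\[
 \langle[V,E_a],E_c\rangle=\bigl((VA)A^{-1}\bigr)_{ac}.
\]
Two more applications of the Koszul formula yield
\begin{align*}
 2\omega(V)&=\langle[V,E_1],E_2\rangle-\langle[V,E_2],E_1\rangle
   -\langle Z,V\rangle=2\beta(V)-\langle Z,V\rangle,\\
 \langle N,V\rangle&=\langle[V,E_a],E_a\rangle=V\log\det A=-V\log\nu.
\end{align*}
Finally, the volume form of $g$ is $\nu$ times the product volume form,
and the latter is preserved by $Y_1$ and $Y_2$. Thus
$\dv N=-\nu^{-1}\Delta\nu$, and
$\dv(f_bY_b)=t\nu^{-1}X_b(\nu f_b)$ for functions $f_b$ on $\SSph^m$.
This gives $h_a$ and turns~\eqref{eq:trace} into~\eqref{eq:exact}.
\end{proof}

\section{Eigenvalue sums across a gap}\label{sec:gap}

The next inequality lets us pass from a trace to an eigenvalue sum.

\begin{lemma}\label{lem:gap}
Let $T=\left(\begin{smallmatrix}D&C^T\\C&G\end{smallmatrix}\right)$ be
a symmetric matrix in which $D$ has size $k\times k$. If
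$\lambda_{\min}(G)-\lambda_{\max}(D)\geq\gamma>0$, then
\[
 \tr D-k\gamma^{-1}\|C\|^2\leq\RicSum{k}(T)\leq\tr D.
\]
\end{lemma}

\begin{proof}
The upper bound is immediate from~\eqref{eq:fan}. Since
$2\langle Cv,v'\rangle\geq-\gamma^{-1}\|C\|^2|v|^2-\gamma|v'|^2$,
\[
 T\geq\diag\bigl(D-\gamma^{-1}\|C\|^2I,\;G-\gamma I\bigr)
\]
as quadratic forms. The $k$ smallest eigenvalues on the right are those
of the first block, and $\RicSum{k}$ is monotone by~\eqref{eq:fan}.
\end{proof}

\section{The perturbation by two rotations}\label{sec:sphere}

From now on $X_1,X_2,K,u,w$ are as in~\eqref{eq:data}. The two
rotations act on the coordinates by
\[
 X_1(x,y,z)=(z,0,-x),\qquad X_2(x,y,z)=(0,z,-y).
\]
Writing $(x_1,x_2)=(x,y)$, we read off
\begin{equation}\label{eq:identities}
 X_bK_{ab}=0,\qquad
 [X_1,X_2]=y\partial_x-x\partial_y,\qquad
 X_bX_cu=2(z^2\delta_{bc}-x_bx_c).
\end{equation}
Also $K^2=uI$, $\det(I+sK)=1-s^2u$, and $K_{bc}x_bx_c=w$.

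In this section $\phi_s(q)$ may be any smooth function of $(s,q)$. For
small $|s|$, choose
\begin{equation}\label{eq:choice}
 t=\frac{s^2}{4},\qquad \nu=1+s^6\phi_s,\qquad
 A=\frac{I+sK}{\sqrt{\nu(1-s^2u)}}.
\end{equation}
Then $\det A=\nu^{-1}$, in agreement with Section~\ref{sec:ricci}.
Since $(I+sK)^{-1}=(I-sK)/(1-s^2u)$, the metric~\eqref{eq:ansatz} takes
the form~\eqref{eq:metric}.

\begin{proposition}\label{prop:ricci}
Uniformly on $\TT^2\times\SSph^m$ and in unit vectors $V$ tangent to
the spheres,
\begin{align}
 \Ric(E_a,E_a)&=s^6\Bigl(\frac{u-z^2+sw}{4}-\Delta\phi_s\Bigr)+O(s^8),
 \label{eq:trace-expansion}\\
 \Ric(V,E_a)&=O(s^4).
 \label{eq:mixed-bound}
\end{align}
\end{proposition}

\begin{proof}
Each remainder $O(s^j)$ below is $s^j$ times a smooth function of
$(s,q)$, so it keeps its order when differentiated along the sphere.

\smallskip
\noindent
\emph{Step 1. The connection form.}
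We have $\nu A=\rho\,(I+sK)$, where
\[
 \rho=\nu^{1/2}(1-s^2u)^{-1/2}=1+\tfrac12s^2u+O(s^4).
\]
Because $X_bK_{ab}=0$, only $\rho$ is differentiated in the
formula~\eqref{eq:pieces} for $h_a$. Thus
\begin{equation}\label{eq:h}
 h_a=\frac{s^2t}{2}(I+sK)_{ac}X_cu+O(s^6)=O(s^4).
\end{equation}
Up to a multiple of $I$, the matrix $dA\,A^{-1}$ equals
$s\,dK\,(I-sK)/(1-s^2u)$. Here $dK$ is symmetric, while
$(dK\,K)_{12}=-(dK\,K)_{21}=x\,dy-y\,dx$. Therefore
\begin{equation}\label{eq:beta}
 \beta=\frac{s^2(y\,dx-x\,dy)}{1-s^2u}.
\end{equation}

\smallskip
\noindent
\emph{Step 2. The trace.}
Since $Z=t^2\nu^{-1}(y\partial_x-x\partial_y)$,
equation~\eqref{eq:beta} gives
\[
 2\beta(Z)-|Z|^2=2s^2t^2u+O(s^8).
\]
By~\eqref{eq:h},
$\nu A_{ab}h_a=\frac12s^2t\,(I+2sK)_{bc}X_cu+O(s^6)$.
Using~\eqref{eq:identities}, we obtain
\begin{align*}
 \frac{2t}{\nu}X_b(\nu A_{ab}h_a)
 &=s^2t^2(I+2sK)_{bc}X_bX_cu+O(s^8)\\
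 &=s^2t^2(4z^2-2u-4sw)+O(s^8).
\end{align*}
Hence~\eqref{eq:exact} becomes
\[
 \Ric(E_a,E_a)=4s^2t^2(u-z^2+sw)-s^6\Delta\phi_s+O(s^8).
\]
This is~\eqref{eq:trace-expansion}, because $4s^2t^2=s^6/4$.

\smallskip
\noindent
\emph{Step 3. The off-diagonal block.}
Lemma~\ref{lem:foliation} and~\eqref{eq:h} give $\omega(E_a)=O(s^4)$,
and so $\omega(Y_b)=O(s^4)$. By~\eqref{eq:pieces}
and~\eqref{eq:beta}, $\omega(V)=O(s^2)$ for every fixed vector field
$V$ on $\SSph^m$. These functions do not depend on $\theta$, so
\[
 d\omega(Y_b,V)
 =tX_b\bigl(\omega(V)\bigr)-V\bigl(\omega(Y_b)\bigr)
  -t\,\omega([X_b,V])=O(s^4).
\]
Now~\eqref{eq:mixed} gives $\Ric(V,E_a)=O(s^4)$. Uniformity follows by
letting $V$ run through the round gradients of the $m+1$ coordinate
functions: every unit tangent vector is a combination of these with
coefficients in $[-1,1]$.
\end{proof}

\begin{remark}\label{rem:compare}
The metrics of~\cite{CZ} use the connection curvature $F-\frac32sKF$,
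where $F=(dy\wedge dz,\,dz\wedge dx)^T$ and the coefficient $-\frac32$
is explained by an optimization. The Killing one-forms
$\xi=\frac12(-X_2^\flat,X_1^\flat)^T$ satisfy $d\xi=F$ and
$d(K\xi)=\frac32KF$, so this curvature equals $d(e^{-sK}\xi)+O(s^2)$.
After a change of trivialization, the mixed coefficients of those
metrics are thus Killing forms up to a relative error $O(s^2)$.
In~\eqref{eq:metric} they are exactly Killing forms.
\end{remark}

\section{The area correction and the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A homogeneous polynomial $f$ of degree $j$ satisfies
$\Delta f=\Delta_{\RR^{m+1}}f-j(j+m-1)f$ on $\SSph^m$. In particular,
\[
 \Delta(u-z^2)=2-2(m+1)(u-z^2),\qquad \Delta w=-3(m+2)w.
\]
The function $\phi_s$ in~\eqref{eq:phi} therefore satisfies
\begin{equation}\label{eq:laplace}
 \Delta\phi_s=\frac{u-z^2+sw}{4}-\frac{1}{4(m+1)}.
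\end{equation}

Let $g_s^{(k)}$ be the product of~\eqref{eq:metric} with the standard
flat $\TT^{k-2}$. This tensor is jointly smooth in $(s,p)$ for $|s|<1$
and equals $g_0^{(k)}$ at $s=0$. It is thus a Riemannian metric for
small $s$, and it converges to $g_0^{(k)}$ in $C^\infty$.

Write its Ricci tensor in blocks as in Lemma~\ref{lem:gap}, using the
orthonormal vectors
$E_1,E_2,\partial_{\theta^3},\ldots,\partial_{\theta^k}$ followed by an
orthonormal basis tangent to the sphere.
Proposition~\ref{prop:ricci} and~\eqref{eq:laplace} give, uniformly,
\[
 \tr D=\frac{s^6}{4(m+1)}+O(s^8),\qquad \|C\|^2=O(s^8).
\]
As $s\to0$, smooth convergence of the metrics implies that $D\to0$ and
$G\to(m-1)I$ uniformly. Since $m\geq2$, Lemma~\ref{lem:gap} applies
with $\gamma=\frac12$ for all small $s$, and~\eqref{eq:main} follows.
\end{proof}

\section{The obstruction from three parallel forms}
\label{sec:obstruction}

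\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Let $\eta_1,\eta_2,\eta_3$ be the parallel forms. Let $\eta_i+df_i$ be
their $g$-harmonic representatives, where $f_i$ has $g_0$-mean zero. As
$g\to g_0$ in $C^{2,\alpha}$, we have $\Delta_gf_i=-\dv_g\eta_i\to0$ in
$C^{0,\alpha}$. Testing this equation against $f_i$ and using the
Poincar\'e inequality of $g_0$ gives $f_i\to0$ in $L^2$. The Schauder
estimate
\[
 \|f\|_{C^{2,\alpha}}
 \leq\Lambda\bigl(\|\Delta_gf\|_{C^{0,\alpha}}+\|f\|_{L^2}\bigr)
\]
holds with one constant $\Lambda$ for all $g$ near $g_0$. Hence
$df_i\to0$ uniformly, and the Gram matrix $\Gamma$ of the fields $W_i$
that are $g$-dual to $\eta_i+df_i$ tends uniformly to the $3\times3$
identity.

At a given point, let $(e_\ell)$ be an orthonormal eigenbasis of
$\Ric_g$ with eigenvalues $\lambda_1\leq\lambda_2\leq\cdots$. Put
$c_\ell=\sum_i\langle W_i,e_\ell\rangle^2$ and
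$c=\sum_\ell c_\ell=\tr\Gamma>0$. For $g$ near $g_0$ we have
$c_1\leq\lambda_{\max}(\Gamma)\leq c/2$, and so
\[
 \sum_i\Ric_g(W_i,W_i)=\sum_\ell c_\ell\lambda_\ell
 \geq c_1\lambda_1+(c-c_1)\lambda_2\geq\frac c2\,\RicSum{2}(g).
\]
By Bochner's formula, the left side has integral
$-\sum_i\int_M|\nabla W_i|^2\leq0$. Thus $\RicSum{2}(g)\leq0$
somewhere.
\end{proof}

\end{document}
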